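\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Canonical equivalence of a charge in a homogeneous magnetic field of varying direction to a time-independent oscillator: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a charge in a spatially homogeneous, time-periodic magnetic field whose strength and direction vary arbitrarily, together with a periodic homogeneous force. Suppose that the root mean square cyclotron frequency is at most half the driving frequency. We prove that the classical (quantum) system is then canonically (unitarily) equivalent, by a periodic transformation, to a time-independent one. This is a three-dimensional harmonic oscillator, unless the values of the field lie on a straight line. In the oscillator case the charge is confined in all directions and the quasi-energy spectrum is pure point. The constant one half is optimal, and the mean square cannot be replaced by any lower power mean.

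We also treat small quasi-periodic modulations, in any direction, of a static field of any strength. For most frequencies the system is equivalent to a time-independent one. The signs of two explicit numbers decide between an oscillator and exponential instability.
\end{abstract}

\section{Introduction and preliminaries}

Gzyl \cite{Gz} shows that a charge in a static homogeneous electromagnetic field is canonically and unitarily equivalent to a planar oscillator plus a free particle. For two kinds of time-dependent magnetic field (fixed direction, uniform rotation) he arrives at an oscillator whose frequency still depends on time. Here the direction of the field varies arbitrarily, and the time dependence is removed altogether. There are two steps. A sharp inequality for curves keeps the eigenvalues of the classical flow away from $-1$. The positivity of the kinetic energy then produces the oscillator.

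We write $\la\cdot,\cdot\ra$ for the scalar product, a superscript $t$ for the transpose, and a bar for a mean value. The mass is $1$. We put $b(t)=qB(t)$ for the cyclotron vector and $f(t)=qE(t)$ for the homogeneous force. As in \cite{Gz}, the vector potential is $\frac12B(t)\times x$, which fixes the induced electric field. The Hamiltonians to be compared are
\begin{gather}
H_1(x,p,t)=\tfrac12\big|p-\tfrac12 b(t)\times x\big|^2-\la f(t),x\ra,\\
H_2(\xi,\eta)=\sum_{j=1}^3\frac{\nu_j}{2}(\xi_j^2+\eta_j^2),\\
H_3(\xi,\eta)=\sum_{j=1}^2\frac{\nu_j}{2}(\xi_j^2+\eta_j^2)+\frac12\eta_3^2-\lambda\xi_3 ,
\end{gather}
with constant $\nu_j$ and $\lambda$. Their Weyl quantizations are denoted by $\hat H_j$. A \emph{canonical equivalence} is a change of variables $z=P(t)\zeta+z_*(t)$, where $z=(x,p)$, $\zeta=(\xi,\eta)$ and $P(t)$ is symplectic, that maps the trajectories of one system onto those of the other. The flow itself is such a change of variables, so the point is to have $P$ and $z_*$ periodic or quasi-periodic.

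For $T$-periodic $b$, the root mean square cyclotron frequency is
\[
\omega=\Big(\frac1T\int_0^T|b(t)|^2dt\Big)^{1/2}.
\]
Call $b$ \emph{collinear} if almost all its values lie on one straight line, which need not pass through the origin. Our main result is the following.

\medskip\noindent\textbf{(A) Equivalence.} \emph{Let $b\in L^2_{\rm loc}$ and $f\in L^1_{\rm loc}$ be $T$-periodic, with $b$ not constant, and suppose that}
\begin{equation}\label{cond}
\omega T\le\pi .
\end{equation}
\emph{If $b$ is not collinear, $H_1$ is canonically equivalent to $H_2$. If $b$ is collinear, $H_1$ is canonically equivalent to $H_3$, and $\lambda=0$ exactly when $\bar f$ is orthogonal to the line. In both cases the transformation is $T$-periodic and $0<\nu_j<\omega$. The quantum systems are equivalent by a $T$-periodic unitary transformation, up to an additive constant in the energy.}

\medskip\noindent\textbf{(B) Optimality.} \emph{For every $c>\pi$ there is a smooth, non-collinear, $T$-periodic $b$ with $T\sup|b|<c$ for which $H_1$, with $f=0$, has exponentially growing trajectories. For $1\le s<2$, such unstable fields also exist with arbitrarily small norm in $L^s(0,T)$.}

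\medskip
The third result concerns fields that may be strong and need not be periodic. Take $f=0$ and $b(t)=\beta e_3+\ep g(\alpha t)$. Here $\beta>0$, the function $g:\mathbb T^n\to\R^3$ is real analytic with mean zero, and $\alpha$ ranges over a bounded box $D\subset\R^n$. Put $\Omega_0x=\beta e_3\times x$ and $G(\varphi)x=\frac12g(\varphi)\times x$, and let $G_k$ be the Fourier coefficients of $G$. For almost every $\alpha$ the series
\begin{equation}\label{V}
V(\alpha)=\sum_{k\ne0}G_k^*\Big(I+\frac{\Omega_0}{i\la k,\alpha\ra}\Big)^{-1}G_k
\end{equation}
converges to a real symmetric matrix.

\medskip\noindent\textbf{(C) Quasi-periodic fields.} \emph{There are sets $D_\ep\subset D$, with $|D\setminus D_\ep|\to0$ as $\ep\downarrow0$, such that for $\alpha\in D_\ep$ an analytic quasi-periodic canonical transformation makes $H_1$ time-independent. If $V_{33}>0$ and $\det V>0$, the result is $H_2$, where the $\nu_j$ may have either sign and, uniformly as $\ep\downarrow0$,}
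\begin{equation}\label{freq}
|\nu_1|\sim\beta,\qquad|\nu_2|\sim\ep\sqrt{V_{33}},\qquad|\nu_3|\sim\frac{\ep^2}{\beta}\sqrt{\frac{\det V}{V_{33}}}.
\end{equation}
\emph{If $V_{33}<0$ or $\det V<0$, there are exponentially growing trajectories.}

\medskip
Earlier work deals mostly with the two cases of \cite{Gz}. A field of fixed direction leads to Hill's equation; see \cite{LR} and, recently, \cite{UB}. In that case Lyapunov's criterion \cite{MW} gives bounded transverse motion for $0<\omega T\le4$. By (B), this fails once the direction may vary. Uniformly rotating fields are studied in \cite{MF}, \cite{dJ} and \cite{PQC}; both trapping and instability occur for them. Besharat and Penin \cite{BP} study trapping by oscillating and rotating fields through a high-frequency expansion and numerics.

The closest rigorous result we know is due to Bambusi, Gr\'ebert, Maspero, Robert and Villegas-Blas \cite{BV}. For a small analytic quasi-periodic modulation of fixed direction, and most frequencies, they reduce the planar problem in our gauge to an oscillator. Result (A) is three-dimensional and needs no small parameter, no smoothness and no exclusion of frequencies. Result (C) takes up their setting with a varying direction, where instability can persist for non-resonant frequencies.

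The use of positivity comes from Krein \cite{K}, who showed that the first stability zone of a positive periodic Hamiltonian extends to the first antiperiodic eigenvalue. With Wirtinger's inequality, his theory gives stability for non-collinear fields with $T\sup|b|<\pi$. The mean square condition and the bound $\nu_j<\omega$ require inequality \eqref{ineq} below. To our knowledge that inequality is new, and so is the optimality of $\pi$. In (C), the mere reducibility is of a known kind \cite{YN}, \cite{HY}, and our contribution is the identification of the reduced system.

The rest of this section proves the inequality. Section 2 gives the classical part of (A), Section 3 the quantum part, and Section 4 the quasi-energy states. Section 5 proves (B) and (C).

\subsection{Notations and a preliminary inequality}

Let $\Omega(t)x=b(t)\times x$. The equations of motion are
\begin{equation}\label{ham}
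\dot x=p-\tfrac12\Omega x,\qquad \dot p=-\tfrac12\Omega\dot x+f .
\end{equation}
Since $\Omega$ is antisymmetric, they imply
\begin{equation}\label{vir}
\frac{d}{dt}\la x,p\ra=|\dot x|^2+\la\Omega x,\dot x\ra+\la f,x\ra .
\end{equation}
Define the symmetric matrix $S(t)\ge0$ by $\la z,Sz\ra=|p-\frac12\Omega x|^2$, and put $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. For $f=0$ the flow is the symplectic matrix $\Phi(t)$ given by $\dot\Phi=JS\Phi$, $\Phi(0)=I$. It is absolutely continuous in $t$ and depends continuously on $b\in L^2$.

Write $|x\wedge\dot x|^2=|x|^2|\dot x|^2-\la x,\dot x\ra^2$, and let $\|\cdot\|$ be the norm of $L^2(0,\tau)$. We claim the following.

\medskip\noindent\emph{Let $0<\theta\le\pi$, and let $x\in H^1([0,\tau];\R^N)$ satisfy $|x(\tau)|=|x(0)|$ and $\la x(\tau),x(0)\ra=|x(0)|^2\cos\theta$. Then}
\begin{equation}\label{ineq}
\theta\,\|x\wedge\dot x\|\le\sqrt\tau\,\|\dot x\|^2 .
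\end{equation}
\emph{If $x\not\equiv0$ and equality holds, $x$ moves with constant angular speed $\theta/\tau$ on a circle centred at the origin.}

\medskip
To prove it, assume $x\not\equiv0$ and put $r=|x|$. By scaling $t$ and $x$ we may suppose that $\tau=\pi$ and $\max r^2+\min r^2=2$. Then $v=r^2-1$ has range $[-\delta,\delta]$ for some $\delta\in[0,1]$. Put
\[
\kappa=\theta/\pi\le1,\qquad\sigma=(|\dot x|^2-\dot r^2)^{1/2},\qquad y=2\,\ov{\dot r^2},
\]
so that $|x\wedge\dot x|=r\sigma$. It is enough to show that
\begin{equation}\label{red}
y+\ov{(2-r^2)\sigma^2}\ge\kappa^2 .
\end{equation}
Indeed, this gives $2\kappa\big(\ov{r^2\sigma^2}\big)^{1/2}\le\kappa^2+\ov{r^2\sigma^2}\le2\,\ov{|\dot x|^2}$, which is \eqref{ineq}.

As $r(0)=r(\pi)$, the total variation of $r$ is at least $2(\sqrt{1+\delta}-\sqrt{1-\delta})$. For $\delta>0$, the Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{y}
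y\ge\frac{16}{\pi^2}\big(1-\sqrt{1-\delta^2}\big)>\frac32\big(1-\sqrt{1-\delta^2}\big)\ge2\delta-1 .
\end{equation}
The last step is $2\delta+\frac32\sqrt{1-\delta^2}\le\frac52$. If $\delta=1$, then $y>1$ and \eqref{red} holds strictly.

If $\delta<1$, then $x/r$ is a curve on the unit sphere with speed $w=\sigma/r$. Its endpoints are at distance $\theta$, so $\bar w\ge\kappa$. By Cauchy--Schwarz again,
\begin{equation}\label{cs}
\ov{(2-r^2)\sigma^2}=\ov{(1-v^2)w^2}\ge\kappa^2\Big/\,\ov{(1-v^2)^{-1}} .
\end{equation}
For $\delta=0$ this is \eqref{red}. Equality then forces $w\equiv\kappa$, so that $x$ follows a minimizing geodesic at constant speed.

There remains the case $0<\delta<1$. Since $v(0)=v(\pi)$ and $v$ attains both $\delta$ and $-\delta$,
\[
\int_0^\pi\big(\dot v^2+4(\delta^2-v^2)\big)dt\ge4\int_0^\pi|\dot v|\sqrt{\delta^2-v^2}\,dt\ge8\int_{-\delta}^{\delta}\sqrt{\delta^2-s^2}\,ds=4\pi\delta^2 .
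\]
Hence $\ov{v^2}\le\frac14\ov{\dot v^2}=\ov{r^2\dot r^2}\le(1+\delta)y/2$. With $a=2(1-\delta)$ we get
\[
\ov{(1-v^2)^{-1}}\le1+\frac{\ov{v^2}}{1-\delta^2}\le1+\frac ya .
\]
By \eqref{y}, $y>0$ and $a+y>1$. So \eqref{cs} shows that the left side of \eqref{red} is at least
\[
y+\kappa^2\Big(1-\frac{y}{a+y}\Big)>y+\kappa^2(1-y)\ge\kappa^2 .
\]
This proves \eqref{ineq}, and shows that equality requires $\delta=0$.

\section{The classical equivalence}

Throughout Sections 2--4 the hypotheses of (A) are in force.

We first locate the eigenvalues of the flow. Suppose that $\Phi(\tau)z_0=e^{i\theta}z_0$, with $z_0\ne0$, $\tau>0$ and $0<\theta\le\pi$. Let $(x,p)=\Phi(t)z_0$, and regard $\mathbb C^3$ as $\R^6$ with its real scalar product. The operator $\Omega$ is still antisymmetric with norm $|b|$, so \eqref{vir} holds with $f=0$. The curve $x$ satisfies the hypotheses of \eqref{ineq}. It is not constant, since otherwise $x=0$ and then $p=0$.

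The product $\la x,p\ra$ has the same value at $0$ and at $\tau$, and $\Omega x$ is orthogonal to $x$. Therefore
\begin{equation}\label{chain}
\|\dot x\|^2=-\int_0^\tau\la\Omega x,\dot x\ra\,dt\le\int_0^\tau|b|\,|x\wedge\dot x|\,dt\le\frac{\sqrt\tau\,\|b\|}{\theta}\,\|\dot x\|^2 ,
\end{equation}
that is,
\begin{equation}\label{angle}
\theta\le\sqrt\tau\,\|b\|_{L^2(0,\tau)} .
\end{equation}

Equality in \eqref{angle} forces $b$ to be constant on $(0,\tau)$. To see this, put $\nu=\theta/\tau$. Equality throughout \eqref{chain} gives, after normalizing, $|x|=1$ and $\ddot x=-\nu^2x$, and also $|b|=\nu$ and $\Omega x=-\dot x$ almost everywhere. Then \eqref{ham} gives $p=\dot x/2$ and $\Omega\dot x=\nu^2x$. Apply $\Omega(t)$ to the identity $x(0)=x(t)\cos\nu t-\nu^{-1}\dot x(t)\sin\nu t$. The result is $b(t)\times x(0)=-\dot x(0)$. Averaging over $(0,\tau)$ gives $|\bar b|\ge\nu$. Since $|b|=\nu$, this implies $b=\bar b$.

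As $b$ is not constant and $\omega T\le\pi$, we obtain two facts:
\begin{itemize}
\item[(i)] $I+\Phi(t)$ is invertible for $0\le t\le T$;
\item[(ii)] every eigenvalue $e^{i\theta}$ of $\Phi(T)$ with $0<\theta\le\pi$ has $\theta<\omega T$.
\end{itemize}

Next comes a version of Krein's monotonicity argument. By (i) we can define a matrix $C(t)$ on $[0,T]$ by the Cayley transform
\begin{equation}\label{cay}
JC=I-2(I+\Phi)^{-1},\qquad\text{so that}\qquad\Phi=(I+JC)(I-JC)^{-1}.
\end{equation}
Put $R=\Phi(I+\Phi)^{-1}$. From $(\Phi^t)^{-1}=J^{-1}\Phi J$ we get $(I+\Phi)^{-1}J=JR^t$. Differentiating \eqref{cay} gives $J\dot C=2(I+\Phi)^{-1}JSR=2JR^tSR$, whence
\begin{equation}\label{C}
C(t)=2\int_0^tR(s)^tS(s)R(s)\,ds .
\end{equation}
Thus $C(t)$ is symmetric, positive semidefinite and nondecreasing.

If $C(T)z=0$, then $C(t)z=0$ for all $t\le T$. By \eqref{cay}, $\Phi(t)z=z$, and so $S(t)z=0$ almost everywhere. Conversely, such a $z$ is fixed by the flow and lies in $\ker C(T)$. The condition $S(t)z=0$ means $p=\frac12b(t)\times x$. Hence
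\begin{equation}\label{ker}
\ker C(T)=\big\{(x,\tfrac12\bar b\times x):\ (b(t)-\bar b)\times x=0\ \text{a.e.}\big\}.
\end{equation}
If $b$ is not collinear, this space is trivial. If $b$ lies on a line with direction $e$, it is spanned by $z_e=(e,\frac12\bar b\times e)$.

We use the normal form of a positive semidefinite quadratic form \cite[Theorem 21.5.3]{H}. In suitable linear symplectic coordinates on $\R^6$, such a form equals
\[
\sum_{j\le k}c_j(\xi_j^2+\eta_j^2)+\sum_{k<j\le k+l}\eta_j^2,\qquad c_j>0 .
\]
Its kernel has dimension $l+2(3-k-l)$. For $C(T)$ it follows that $(k,l)=(3,0)$ if $b$ is not collinear, and $(k,l)=(2,1)$ if it is. In the second case we rescale $(\xi_3,\eta_3)$ so that the last term is $\frac T2\eta_3^2$. Let $z=Z\zeta$ be the resulting symplectic change of coordinates.

Since $Z^{-1}JCZ=JZ^tCZ$, formula \eqref{cay} shows that $Z^{-1}\Phi(T)Z$ is block diagonal. In the plane $(\xi_j,\eta_j)$, $j\le k$, its block is
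\begin{equation}\label{nu}
(I+c_jJ)(I-c_jJ)^{-1}=e^{\nu_jTJ},\qquad\nu_j=\frac2T\arctan c_j\in\Big(0,\frac\pi T\Big).
\end{equation}
By (ii), $\nu_j<\omega$. In the collinear case the last block is $\left(\begin{smallmatrix}1&T\\0&1\end{smallmatrix}\right)$. Let $\frac12\la\zeta,\Lambda\zeta\ra$ stand for $H_2$, or for $H_3$ with $\lambda=0$, according to the case. We have shown that $Z^{-1}\Phi(T)Z=e^{TJ\Lambda}$. Consequently
\begin{equation}\label{P}
P(t)=\Phi(t)Ze^{-tJ\Lambda}
\end{equation}
is symplectic and $T$-periodic.

It remains to deal with the force. The substitution $z=P(t)\zeta$ turns \eqref{ham} into
\[
\dot\zeta=J\Lambda\zeta+h(t),\qquad h=P^{-1}(0,f)=-JP^t(f,0).
\]
In each oscillator plane this equation has a unique $T$-periodic solution, because $e^{i\nu_jT}\ne1$. Subtracting that solution removes $h$ from the plane.

In the collinear case the last two equations read $\dot\xi_3=\eta_3+h_\xi$ and $\dot\eta_3=h_\eta$. Put $\lambda=\ov{h_\eta}$. Choose a periodic $\eta_*$ with $\dot\eta_*=h_\eta-\lambda$ and $\ov{\eta_*}=-\ov{h_\xi}$, and then a periodic $\xi_*$ with $\dot\xi_*=\eta_*+h_\xi$. Subtracting $(\xi_*,\eta_*)$ leaves $\dot\xi_3=\eta_3$ and $\dot\eta_3=\lambda$, as required for $H_3$.

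The matrix $Z$ maps the unit vector of the $\xi_3$-axis to $cz_e$ for some $c\ne0$. By \eqref{P}, so does $P(t)$ for every $t$. Hence $h_\eta=c\la f,e\ra$ and $\lambda=c\la\bar f,e\ra$.

This proves the classical part of (A). In particular, under \eqref{cond}, all trajectories are bounded if and only if $b$ is not collinear. In that case $z_*=(x_*,p_*)$ is the only $T$-periodic trajectory.

\section{Unitary implementation of the equivalence}

We use the following standard facts \cite[Chapters 1 and 4]{F}; a similar passage from the classical to the quantum problem is made in \cite{BV}. Phase space translations, metaplectic operators and constant phases generate a finite-dimensional Lie group $\mathcal G$ of unitary operators on $L^2(\R^3)$. It acts smoothly on the Schwartz space, and its generators are the quantized real polynomials of degree at most two. Each $W\in\mathcal G$ represents an affine canonical map $\Psi$, in the sense that $W^{-1}\hat zW=\Psi(\hat z)$ with $\hat z=(x,-i\hbar\nabla)$. The homomorphism $W\mapsto\Psi$ is onto, and its kernel consists of the constant phases.

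The equation $i\hbar\dot U=\hat H_1U$, $U(0)=I$, is thus an ordinary differential equation in $\mathcal G$ with locally integrable coefficients. Its solution represents the classical flow and satisfies $U(t+T)=U(t)U(T)$.

Let $K$ be $H_2$ or $H_3$, and let $\Psi_t(\zeta)=P(t)\zeta+z_*(t)$ be the transformation of Section 2. Choose $W_0\in\mathcal G$ representing $\Psi_0$. Then $U(t)W_0e^{it\hat K/\hbar}$ represents $\Psi_t$. Since $\Psi_T=\Psi_0$, its value at $t=T$ is $e^{-iTE_*/\hbar}W_0$ for some real $E_*$. It follows that
\begin{equation}\label{W}
W(t)=U(t)W_0\,e^{it(\hat K+E_*)/\hbar}
\end{equation}
is unitary and $T$-periodic. For $\psi=W(t)\phi$ we obtain
\[
i\hbar\,\partial_t\psi=\hat H_1\psi\quad\Longleftrightarrow\quad i\hbar\,\partial_t\phi=(\hat K+E_*)\phi .
\]
This completes the proof of (A).

\section{The quasi-energy states}

Let $b$ be non-collinear, and let $\phi_m$, $m\in\mathbb N_0^3$, be the Hermite eigenfunctions of $\hat H_2$. By \eqref{W}, the functions $e^{-itE_m/\hbar}W(t)\phi_m$ form a complete orthonormal family of solutions. In particular, $U(T)$ has pure point spectrum. We now check that, modulo $2\pi\hbar/T$,
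\begin{equation}\label{qe}
E_m=\hbar\sum_{j=1}^3\nu_j\Big(m_j+\frac12\Big)+E_*,\qquad E_*=-\frac1{2T}\int_0^T\la f,x_*\ra\,dt .
\end{equation}

Take first $f=0$. Then $U(t)$ and $W_0e^{-it\hat H_2/\hbar}W_0^{-1}$ are the metaplectic lifts of the paths $\Phi(t)$ and $Ze^{tJ\Lambda}Z^{-1}$, $0\le t\le T$. These paths have the same endpoints. By \eqref{C} and \eqref{nu}, both are images under \eqref{cay} of paths in the convex cone $C\ge0$. The map $C\mapsto\Phi$ is defined on the whole cone, because $JCz=z$ implies $\la Cz,z\ra=0$, hence $Cz=0$ and $z=0$. So the two paths are homotopic, their lifts end at the same operator, and $E_*=0$.

For general $f$ we use the translation employed in \cite{Gz},
\[
(\mathcal T_t\phi)(x)=e^{i(\la p_*,x-x_*\ra+A(t))/\hbar}\phi(x-x_*),\qquad A(t)=\int_0^t\big(\la p_*,\dot x_*\ra-H_1(z_*,s)\big)ds .
\]
It maps solutions of the unforced Schr\"odinger equation to solutions of the forced one. Since $\mathcal T_T=e^{iA(T)/\hbar}\mathcal T_0$, we get $E_*=-A(T)/T$. The integrand equals $\frac12|\dot x_*|^2+\frac12\la\Omega x_*,\dot x_*\ra+\la f,x_*\ra$. By \eqref{vir}, $A(T)=\frac12\int_0^T\la f,x_*\ra\,dt$, which proves \eqref{qe}.

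The confinement also has a quantum form. The operators $U(t)^{-1}\hat zU(t)$ are affine functions of $\hat z$ with coefficients bounded uniformly in $t$. Hence, for every Schwartz function $\psi$ and every polynomial $Q$, the norm of $Q(\hat z)U(t)\psi$ is bounded for $t\in\R$. The same argument applies in the oscillator case of (C).

\section{Fields beyond the threshold}

In this section $f=0$. Cases I and II prove (B), and Case III proves (C). The property that $\Phi(T)$ has an eigenvalue of modulus greater than $1$ is open in $b\in L^2$. The examples of Cases I and II can therefore be made smooth and non-collinear, with an arbitrarily small increase of the norms that appear in (B).

\subsection{Case I: A nearly static field with $\omega T$ just above $\pi$}

By scaling we take $T=\pi$. Let
\[
b(t)=(\ep g(t),0,\beta),\qquad g(t)=\cos2t+\cos4t,\qquad\beta=\big(1-\tfrac{103}{450}\ep^2\big)^{1/2}.
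\]
Then $T\sup|b|\to\pi$ as $\ep\to0$. Put $\partial=d/dt$ and $L=g\partial+\frac12\dot g$. Equations \eqref{ham} are equivalent to $\ddot x+\Omega\dot x+\frac12\dot\Omega x=0$, that is,
\begin{equation}\label{ex}
\ddot x_1=\beta\dot x_2,\qquad\ddot x_2=-\beta\dot x_1+\ep Lx_3,\qquad\ddot x_3=-\ep Lx_2 .
\end{equation}

Let $X^k$ be the Sobolev space of order $k$ of real functions with $y(t+\pi)=-y(t)$. For real $\mu$ put $\partial_\mu=\partial+\mu$ and $L_\mu=L+\mu g$. The operator $\partial_\mu:X^{k+1}\to X^k$ is invertible. The functions
\[
x_1=\beta e^{\mu t}\partial_\mu^{-1}y,\qquad x_2=e^{\mu t}y,\qquad x_3=-\ep e^{\mu t}\partial_\mu^{-2}L_\mu y
\]
solve \eqref{ex} provided that $(\partial_\mu^2+\beta^2+\ep^2L_\mu\partial_\mu^{-2}L_\mu)y=0$. With $\mu=\ep^2s$, $0\le s\le1$, this condition becomes
\begin{equation}\label{ls}
\Big[\partial^2+1+\ep^2\Big(2s\partial-\tfrac{103}{450}+L\partial^{-2}L\Big)+O(\ep^4)\Big]y=0 .
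\end{equation}
The remainder is estimated as an operator from $X^2$ to $X^0$, uniformly in $s$, and it is continuous in $s$.

The kernel of $\partial^2+1$ is spanned by $\cos t$ and $\sin t$, and $\partial^2+1$ is invertible on the orthogonal complement. Split $y=y_0+y_\perp$ accordingly. The complementary part of \eqref{ls} determines $y_\perp=O(\ep^2)y_0$. What remains is a $2\times2$ system for $y_0$.

Since $L$ is antisymmetric, $\la y,L\partial^{-2}Ly'\ra=\la\partial^{-1}Ly,\partial^{-1}Ly'\ra$ for all $y,y'\in X^2$. Direct calculation gives
\[
L\cos t=-\tfrac32\sin3t-\tfrac32\sin5t,\qquad L\sin t=\tfrac12\cos3t+\tfrac32\cos5t .
\]
So the compression of $L\partial^{-2}L$ to the kernel is diagonal, with entries $\frac14+\frac9{100}=\frac{153}{450}$ and $\frac1{36}+\frac9{100}=\frac{53}{450}$. After division by $\ep^2$, the system for $y_0$ has the real matrix
\[
\begin{pmatrix}1/9&2s\\-2s&-1/9\end{pmatrix}+O(\ep^2).
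\]
Its determinant is $4s^2-\frac1{81}+O(\ep^2)$. For small $\ep$ it changes sign, and so vanishes at some $s=\frac1{18}+O(\ep^2)$. Thus $\Phi(\pi)$ has the eigenvalue $-e^{\pi\mu}$ with $\mu=\ep^2/18+O(\ep^4)>0$. This proves the first half of (B).

\subsection{Case II: Short pulses}

Let $b=b_3(t)e_3$, where $b_3=\beta$ on $[0,\tau]$, $b_3=0$ on $(\tau,T)$, and $\beta^2\tau T=32$. By \eqref{ham}, the function $u=(x_1+ix_2)\exp(\frac i2\int_0^tb_3)$ satisfies Hill's equation $\ddot u+\frac14b_3^2u=0$. The trace of its period map is
\[
2\cos\frac{\beta\tau}2-\frac\beta2(T-\tau)\sin\frac{\beta\tau}2 ,
\]
which tends to $-6$ as $\tau\to0$. So there are exponentially growing solutions for small $\tau$. On the other hand, $\int_0^T|b|^sdt=(32/T)^{s/2}\tau^{1-s/2}\to0$ for $s<2$. This proves the second half of (B).

\subsection{Case III: Quasi-periodic modulation of a field of any strength}

We first reduce the system to constant coefficients. The KAM scheme is of a known type (compare \cite{YN}, \cite{HY}). We give it in full because we need a symplectic transformation.

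Let $\mathfrak g$ be the Lie algebra of real Hamiltonian $6\times6$ matrices, of dimension $\ell=21$. The system is $\dot z=(A_0+F_0(\alpha t))z$, where $A_0\in\mathfrak g$ belongs to the static field. For matrix functions of $(\varphi,\alpha)\in\mathbb T^n\times D$ with Fourier coefficients $\hat F(k)$, use the submultiplicative norm
\[
|F|_\rho=\sum_ke^{\rho|k|}\sum_{|a|\le\ell}\frac1{a!}\sup_D\Big|\frac{\partial^{|a|}\hat F(k)}{\partial\alpha^a}\Big| .
\]
Fix $\rho,c>0$ with $|F_0|_\rho\le\ep_0:=c\ep$, and put
\[
\ep_j=\ep_0^{(5/4)^j},\quad\rho_j=\frac\rho2(1+2^{-j}),\quad N_j=\frac{2^{j+2}}{\rho}|\log\ep_j|,\quad\gamma_j=\ep_j^{1/100}.
\]
Below, $\ep$ is small and $C$ denotes constants independent of $j$ and $\ep$. Note that $N_j\le C|\log\ep_j|^5$.

Suppose that $F_j$ is given with $|F_j|_{\rho_j}\le\ep_j$, and let $A_j=A_0+\sum_{i<j}\ov{F_i}$. Write $F_j=\ov{F_j}+F^\flat+F^\sharp$, where $F^\flat$ collects the modes $0<|k|\le N_j$. For these modes define, on the complexification of $\mathfrak g$,
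\[
\Delta_k=\det\big(i\la k,\alpha\ra-\ad A_j\big),\qquad
\hat Y_j(k)=\chi\Big(\frac{|\Delta_k|}{\gamma_j}\Big)\big(i\la k,\alpha\ra-\ad A_j\big)^{-1}\hat F_j(k).
\]
Here $\chi$ is smooth, vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. The other modes of $Y_j$ are zero. Then $Y_j$ takes values in $\mathfrak g$, and Cramer's rule gives $|Y_j|_{\rho_j}\le CN_j^C\gamma_j^{-\ell-1}\ep_j\le\ep_j^{1/2}$. Put
\[
F_{j+1}=F^\sharp+(e^{-\ad Y_j}-1)F_j-\int_0^1(e^{-s\ad Y_j}-1)F^\flat\,ds .
\]
We have $|F_{j+1}|_{\rho_{j+1}}\le\ep_j^2+C\ep_j^{3/2}\le\ep_{j+1}$, so the construction continues for all $j$.

Write $\partial=\la\alpha,\nabla_\varphi\ra$. If $\alpha$ is such that $|\Delta_k|\ge\gamma_j$ for $0<|k|\le N_j$, then $\partial Y_j-[A_j,Y_j]=F^\flat$. The substitution $z=e^{Y_j}z'$ then changes $A_j+F_j$ into $A_{j+1}+F_{j+1}$. If this holds for all $j$, the symplectic matrix $P=e^{Y_0}e^{Y_1}\cdots$ reduces the system to $\dot\zeta=A_\infty\zeta$ with $A_\infty\in\mathfrak g$. Moreover $P=I+O(\ep^{1/2})$ on the strip of width $\rho/2$.

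To estimate the excluded set, observe that $i^{-\ell}\Delta_k$ is a monic polynomial of degree $\ell$ in $\la k,\alpha\ra$. The $\alpha$-derivatives of its coefficients, of orders $1$ to $\ell$, are $O(\ep)$. Choose $m$ with $|k_m|$ maximal. The $\ell$-th derivative of $\mathrm{Re}(i^{-\ell}\Delta_k)$ in $\alpha_m$ is $\ell!\,k_m^\ell+O(\ep|k|^{\ell-1})$, which has modulus at least $1$. The standard sublevel estimate says that a real function $h$ on an interval, with $|h^{(\ell)}|\ge1$, satisfies $|\{|h|<\gamma\}|\le C\gamma^{1/\ell}$. By Fubini's theorem the excluded set has measure at most $C\sum_jN_j^n\gamma_j^{1/\ell}$, which tends to $0$ with $\ep$.

Let $D_\ep$ consist of the remaining $\alpha$ for which
\begin{equation}\label{dio}
|\la k,\alpha\ra+m\beta|\ge\frac{|k|^{-n}}{|\log\ep|}\qquad(k\ne0,\ m=0,\pm1,\pm2),
\end{equation}
and for which neither $|V_{33}|$ nor $|\det V|$ lies in $(0,1/|\log\ep|)$. We still have $|D\setminus D_\ep|\to0$. We write $O^*(\ep^a)$ for a quantity bounded by $C\ep^a|\log\ep|^C$, uniformly on $D_\ep$. In particular $V=O^*(1)$.

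We now find the eigenvalues of $A_\infty$, and for this we may use non-canonical variables. With $u=p-\frac12\Omega_0x$, equations \eqref{ham} become $\dot x=u-\ep Gx$ and $\dot u=-(\Omega_0+\ep G)\dot x$. In the variables $(x,u)$ the matrix of the system is $A_0+Q$, where $Q=\ep Q_1+\ep^2Q_2$ and
\[
A_0=\begin{pmatrix}0&I\\0&-\Omega_0\end{pmatrix},\qquad
Q_1=\begin{pmatrix}-G&0\\\Omega_0G&-G\end{pmatrix},\qquad
Q_2=\begin{pmatrix}0&0\\G^2&0\end{pmatrix}.
\]
Express $P$ and $A_\infty$ in these variables, and put $I+\Gamma=P\bar P^{-1}$ and $\tilde A=\bar PA_\infty\bar P^{-1}$. Then $\Gamma$ is bounded and has mean zero. The conjugacy equation and its mean are
\[
\partial\Gamma-[A_0,\Gamma]=Q(I+\Gamma)-(I+\Gamma)(\tilde A-A_0),\qquad\tilde A=A_0+\ov{Q(I+\Gamma)} .
\]

The eigenvalues of $\ad A_0$ are $im\beta$, $|m|\le2$. By \eqref{dio}, the operator $\partial-\ad A_0$ can be inverted on analytic functions of mean zero, with norm $O^*(1)$, at the cost of narrowing the strip. This gives $\Gamma=O^*(\ep)$. Since $\ov{Q_1}=0$, it follows that $\tilde A-A_0=O^*(\ep^2)$. Inverting once more, we obtain
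\[
\Gamma=\ep\Gamma_1+O^*(\ep^2),\qquad\tilde A=A_0+\ep^2\,\ov{Q_2+Q_1\Gamma_1}+O^*(\ep^3),
\]
where $\Gamma_1$ is the solution with mean zero of $\partial\Gamma_1-[A_0,\Gamma_1]=Q_1$.

The lower left block $X$ of $\Gamma_1$ satisfies $(\partial+\Omega_0)X=\Omega_0G$. Hence $G-X$ has Fourier coefficients $(I+\Omega_0/(i\la k,\alpha\ra))^{-1}G_k$. Denote the $3\times3$ blocks of $\tilde A$ by $a_{ij}$. We have $(\Omega_0,\,I)Q_1=(0,\,-G)$, $(\Omega_0,\,I)Q_2=(G^2,\,0)$ and $G_{-k}=-G_k^*$. Therefore
\[
\Omega_0a_{11}+a_{21}=\ep^2\,\ov{G(G-X)}+O^*(\ep^3)=-\ep^2V+O^*(\ep^3).
\]
Eliminating $u$ from the constant system gives $\ddot x+M_1\dot x+M_0x=0$, with
\begin{align*}
M_1&=-a_{11}-a_{12}a_{22}a_{12}^{-1}=\Omega_0+O^*(\ep^2),\\
M_0&=a_{12}a_{22}a_{12}^{-1}a_{11}-a_{12}a_{21}=\ep^2V+O^*(\ep^3).
\end{align*}

The characteristic polynomial of $A_\infty$ is $\det(s^2I+sM_1+M_0)$. It is even, because $A_\infty$ is Hamiltonian, so it equals $s^6+d_2s^4+d_1s^2+d_0$. Using $\adj\Omega_0=\beta^2e_3e_3^t$, we find
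\begin{align*}
d_2&=\tr\adj M_1+\tr M_0=\beta^2+O^*(\ep^2),\\
d_1&=\tr(M_0\adj M_1)+\tr\adj M_0=\ep^2\beta^2V_{33}+O^*(\ep^3),\\
d_0&=\det M_0=\ep^6\det V+O^*(\ep^7).
\end{align*}
By the definition of $D_\ep$, each leading term that is not zero dominates its remainder. The eigenvalues of $A_\infty$ are $\pm i\sqrt w$, where $w$ runs over the roots of
\begin{equation}\label{cubic}
w^3-d_2w^2+d_1w-d_0=0 .
\end{equation}

If $V_{33}<0$ or $\det V<0$, then $d_1<0$ or $d_0<0$, and the roots cannot all lie in $[0,\infty)$. Then $A_\infty$ has an eigenvalue with positive real part, and some trajectories grow exponentially.

If $V_{33}>0$ and $\det V>0$, then $d_1/d_2^2$ and $d_0d_2/d_1^2$ are $O^*(\ep^2)$. Rescale $w$ in turn by $d_2$, $d_1/d_2$ and $d_0/d_1$. After normalization, the left side of \eqref{cubic} tends to $w^3-w^2$, $w-w^2$ and $w-1$, respectively. Each limit has a simple zero at $1$. So \eqref{cubic} has three distinct positive roots, asymptotic to $d_2$, $d_1/d_2$ and $d_0/d_1$. Their square roots are the numbers in \eqref{freq}.

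A Hamiltonian matrix with simple, nonzero, imaginary eigenvalues splits $\R^6$ into three invariant, symplectically orthogonal planes, on each of which its quadratic form is definite. A constant symplectic map therefore brings the reduced Hamiltonian to the form $H_2$. This proves (C).

Both alternatives occur. For $g(\varphi)=(\cos\varphi_1,\cos\varphi_2,0)$, formula \eqref{V} gives
\[
V=\frac18\,\mathrm{diag}\Big(1,\ 1,\ \frac{\alpha_1^2}{\alpha_1^2-\beta^2}+\frac{\alpha_2^2}{\alpha_2^2-\beta^2}\Big).
\]
For $\alpha\in D_\ep$, the charge is confined if both $|\alpha_j|$ exceed $\beta$. It is exponentially unstable if both are less than $\beta$. The instability is a quasi-periodic counterpart of the one found in \cite{PQC} for a slowly rotating field.

\section{Final remarks}

The equivalence to a time-independent oscillator, obtained in \cite{Gz} for static fields, extends to every periodic magnetic field with $\omega T\le\pi$. For a non-collinear field the free direction of the static problem disappears, and no $T$-periodic homogeneous force can destroy the confinement. Neither the constant $\pi$ nor the exponent $2$ can be improved. The bound $\nu_j<\omega$ is sharp as well: by continuity of $\Phi(T)$, the ratio $\max_j\nu_j/\omega$ tends to $1$ as $b$ approaches a constant field with $0<\omega T<\pi$.

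Condition \eqref{cond} is sufficient and not necessary, and the $\nu_j$ in \eqref{nu} still require the flow over one period. Above the threshold, (C) describes small modulations of a static field for most frequencies. It does not decide stability when $V_{33}$ and $\det V$ are nonnegative and one of them vanishes. A modulation of fixed direction is such a case, and it is the one treated in \cite{BV}.

\end{document}
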